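\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\BP}{\mathbb P}
\newcommand{\BE}{\mathbb E}
\newcommand{\BX}{\mathbb X}
\newcommand{\cP}{\mathcal P}
\newcommand{\cJ}{\mathcal J}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\SG}{\mathbf{SG}}
\newcommand{\CR}{\mathbf{CR}}
\newcommand{\MDP}{\mathbf{MDP}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\cum}{cum}

\begin{document}
\title{\bf A tail criterion for moderate deviations\\ on Poisson chaos}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
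For sums of multiple Wiener-It\^o integrals of bounded order on the Poisson space, a sub-Gaussian tail bound at a single point is shown to imply a Cram\'er-type normal approximation with optimal range and error. Under a mild integrability assumption this gives a necessary and sufficient condition for the moderate deviation principle. The moderate deviation theorems of Schulte and Th\"ale follow with a larger range of scales, which is exactly optimal. As applications, the precise range of the moderate deviation principle is determined for subgraph counts in random geometric graphs and for arbitrary sequences in a Wiener chaos.
\end{abstract}

\section{Introduction}

Since the Malliavin-Stein method was brought to the Poisson space in \cite{PSTU}, the central limit problem for multiple Wiener-It\^o integrals has become well understood. By the fourth moment theorem \cite{DP}, standardised elements of a fixed Poisson chaos are asymptotically normal once their fourth moments tend to $3$, and the converse holds under uniform integrability. Much of the interest in such results comes from stochastic geometry, where many functionals are Poisson U-statistics and hence finite sums of multiple integrals \cite{RS}.

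Less is known beyond the scale of the central limit theorem. The general result is due to Schulte and Th\"ale \cite{ST}. They consider standardised sums $F_n$ of multiple integrals or U-statistics of order at most $q$ and assume that, for every $m\ge3$, every integral in the diagram formula for the $m$th cumulant is bounded by $\Delta_n^{2-m}$. By the method of cumulants they obtain, among other estimates, a moderate deviation principle (MDP) for $F_n/a_n$ whenever $a_n\to\infty$ and $a_n=o(\Delta_n^{1/(2q-1)})$. An example shows that the exponent is optimal, but leaves a logarithmic gap. The same range appears in \cite{LiuPrivault} for subgraph counts. Later, Bonnet and Gusakova \cite{BG} and Adamczak and Kutek \cite{AK} proved tail bounds that are of the form $2e^{-cz^2}$ on larger ranges. These are upper bounds without the sharp constant $c=1/2$, so that they do not provide an MDP.

The present paper shows that on Poisson chaos such crude bounds automatically become sharp. Let $F$ be a standardised sum of multiple integrals of order at most $q$. A special case of our main theorem states that if $\|F\|_p\le K\sqrt p$ for \emph{one} sufficiently large $p$, then
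$$
\Big|\log\frac{\BP(F\ge z)}{1-\Phi(z)}\Big|\le C\,\frac{1+z^3}{\sqrt p}\qquad\text{for}\qquad 0\le z\le c\sqrt p,
$$
where $\Phi$ is the standard normal distribution function and $c,C$ depend only on $q$ and $K$. This is Cram\'er's estimate for a sum of $p$ independent variables. The theorem itself needs only second moments and a tail bound at one point. It implies that, if the fourth moments are bounded, $F_n/a_n$ satisfies the Gaussian MDP \emph{if and only if} its tails are sub-Gaussian on this scale, with any constant.

The criterion is easy to verify. Combined with \cite{AK}, it gives a sufficient condition in terms of finitely many norms of the kernels. Under the assumptions of \cite{ST} and for $q\ge2$ it gives the range $a_n=o((\Delta_n\log^q\Delta_n)^{1/(2q-1)})$, which closes the logarithmic gap. In applications the gain can be polynomial. For U-statistics with a fixed kernel and intensity $t$ the range grows from $o(t^{1/(4q-2)})$ to $o(t^{1/2})$. For subgraph counts in random geometric graphs we find the exact range in all regimes, and we do the same for sequences in a Wiener chaos, where a gap had been left in \cite{STWiener}.

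The proof of the criterion does not use cumulants. Its main new ingredient is a self-improvement inequality: an element of a finite sum of chaoses that is bounded outside an exponentially unlikely event is tightly concentrated around its mean. We apply it to the scalar product $\langle DF,-DL^{-1}F\rangle$ from \cite{PSTU}. The inequality rests on decoupling arguments of a classical kind \cite{dlPG}, including an analogue of the Maurey-Pisier inequality \cite{Pisier}. Deriving moderate deviations from a Stein identity is an established idea, see \cite{CFS} and the recent work \cite{LLL}. To reach the whole range we integrate a differential equation, in a perturbed version of the argument behind the density formula of Nourdin and Viens \cite{NV}.

\bigskip

Section \ref{sec:prelim} collects notation and the results we quote. The main theorems are stated and discussed in Section \ref{sec:main} and applied in Section \ref{sec:appl}. Sections \ref{sec:proofSI}, \ref{sec:proofMD} and \ref{sec:proofAppl} contain the proofs.

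\section{Preliminaries}\label{sec:prelim}

Unless stated otherwise, $c$ and $C$ are positive constants that depend only on $q$ and may change from line to line. We write $x\asymp y$ if $cy\le x\le Cy$, and $x_+:=\max\{x,0\}$. A random variable is called standardised if it has mean zero and variance one.

\subsection{Poisson chaos and the difference operator}

Let $\eta$ be a Poisson process with $\sigma$-finite intensity measure $\mu$ on a measurable space $\BX$, and let $I_k$ be the $k$-fold Wiener-It\^o integral with respect to $\eta$, see \cite{LP}. By $\cP_q$ we denote the space of all
\begin{equation}\label{eq:chaos}
G=g_0+\sum_{k=1}^qI_k(g_k),\qquad g_0\in\R,\quad g_k\in L^2(\mu^k)\text{ symmetric}.
\end{equation}
We put $I_0(g_0):=g_0$. The difference operator $D_xG:=G(\eta+\delta_x)-G(\eta)$ is given by $D_xG=\sum_{k=1}^qkI_{k-1}(g_k(x,\cdot))$.

For a standardised $F=\sum_{k=1}^qI_k(f_k)$ define
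\begin{equation}\label{eq:ab}
U:=-L^{-1}F=\sum_{k=1}^q\frac1kI_k(f_k),\qquad a:=DF,\qquad b:=DU,\qquad\Gamma:=\int ab\dd\mu.
\end{equation}
The norms of $a$ and $b$ in $L^2(\BP\otimes\mu)$ are at most $\sqrt q$, and $\BE\Gamma=1$. For bounded Lipschitz functions $\varphi$ one has the integration by parts formula \cite{PSTU}
\begin{equation}\label{eq:ibp}
\BE[F\varphi(F)]=\BE\int\big(\varphi(F+a)-\varphi(F)\big)\,b\dd\mu.
\end{equation}

\subsection{U-statistics, partitions and cumulants}\label{subsec:partitions}

A symmetric $f\in L^1(\mu^q)$ defines the Poisson U-statistic $S(f):=\int f\dd\eta^{(q)}$, the sum of $f$ over all $q$-tuples of distinct points of $\eta$. If it is square integrable, then $S(f)\in\cP_q$ and, by \cite{RS},
\begin{equation}\label{eq:varU}
\Var S(f)=\sum_{j=1}^qj!\binom qj^2\int_{\BX^j}\Big(\int_{\BX^{q-j}}f\dd\mu^{q-j}\Big)^2\dd\mu^j.
\end{equation}

Let $f^{(1)},\dots,f^{(k)}$ be symmetric kernels of orders $q_1,\dots,q_k\le q$, and let either
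\begin{equation}\label{eq:Y}
Y=\sum_{i=1}^kI_{q_i}(f^{(i)})\qquad\text{or}\qquad Y=\sum_{i=1}^kS(f^{(i)}).
\end{equation}
Given $m\ge2$ and $i_1,\dots,i_m\in\{1,\dots,k\}$, arrange the arguments of $\otimes_{\ell=1}^mf^{(i_\ell)}$ in $m$ rows, one for each factor. We call a partition $\sigma$ of these arguments \emph{admissible} if each block meets each row at most once and the blocks connect all rows. In the first case of \eqref{eq:Y} we also require that no block is a singleton. The number $|\sigma|$ of blocks is then at most $(q-1)m+1$. Identifying the arguments within each block produces a function $(\otimes_{\ell=1}^mf^{(i_\ell)})_\sigma$ on $\BX^{|\sigma|}$. If all these functions are integrable, then $Y$ has moments of all orders, and its cumulants are
\begin{equation}\label{eq:cum}
\cum_m(Y)=\sum_{i_1,\dots,i_m}\ \sum_{\sigma\text{ admissible}}\int(\otimes_{\ell=1}^mf^{(i_\ell)})_\sigma\dd\mu^{|\sigma|},\qquad m\ge2.
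\end{equation}
This is \cite[Theorems 3.6 and 3.7]{ST}. The integrability assumptions made there hold because the integrals belonging to disconnected partitions factorise.

\subsection{Moment estimates}

Let $g\in L^2(\mu^k)$ be symmetric, let $0\le j\le k$ and let $\cJ$ be a partition of $\{j+1,\dots,k\}$. Define $\|g\|_{j,\cJ}$ as the essential supremum over $x_1,\dots,x_j$ of
$$
\sup\Big\{\int g(x)\prod_{J\in\cJ}\varphi_J\big((x_i)_{i\in J}\big)\,\mu^{k-j}(\mathrm d(x_{j+1},\dots,x_k)):\ \|\varphi_J\|_{L^2(\mu^{|J|})}\le1\Big\}.
$$
For $j=k$ this is read as $\|g\|_\infty$, with $|\cJ|=0$. For a countably generated $\sigma$-field on $\BX$, the main moment inequality of \cite{AK} states that
\begin{equation}\label{eq:AK}
\|I_k(g)\|_p\le C_k\sum_{j=0}^k\sum_{\cJ}p^{j+|\cJ|/2}\|g\|_{j,\cJ},\qquad p\ge2.
\end{equation}
For the $q$-fold integral $I_q^W$ with respect to a Brownian motion on $[0,1]$, Lata{\l}a's theorem \cite{Latala} (see \cite{AK} for the passage to integrals) reads
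\begin{equation}\label{eq:Latala}
\|I_q^W(g)\|_p\asymp\sum_{\cJ}p^{|\cJ|/2}\|g\|_{0,\cJ},\qquad p\ge2.
\end{equation}
These two estimates are used only in Corollaries \ref{cor:norms} and \ref{cor:Wiener}.

\subsection{Tail conditions and moderate deviations}

Three abbreviations will be used for standardised random variables $F$ and $F_n$.
\begin{itemize}
\item For $K,R\ge1$, $F$ satisfies $\SG(K,R)$, the sub-Gaussian bound at level $R$, if
$$
\BE\big[F^2\one\{|F|>KR\}\big]\le(KR)^2e^{-R^2}.
$$
\item For $R\ge1$, $F$ satisfies the Cram\'er estimate $\CR(R)$ if, for both signs,
$$
\Big|\log\frac{\BP(\pm F\ge z)}{1-\Phi(z)}\Big|\le\frac{1+z^3}R\qquad\text{for all }z\in[0,R].
$$
For $R<1$ the statement $\CR(R)$ is understood to be void.
\item For $a_n\to\infty$, the sequence $(F_n)$ satisfies $\MDP(a_n)$ if $(F_n/a_n)$ obeys a large deviation principle with speed $a_n^2$ and rate function $z^2/2$.
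\end{itemize}
Since $\BE[F^2\one\{|F|>x\}]\le x^2(\|F\|_p/x)^p$ for $p\ge2$, we have
\begin{equation}\label{eq:momSG}
\|F\|_p\le K\sqrt p\quad\Longrightarrow\quad\SG(eK,\sqrt p).
\end{equation}
If $F_n$ satisfies $\CR(R_n)$, $a_n\to\infty$ and $a_n=o(R_n)$, then $a_n^{-2}\log\BP(\pm F_n\ge za_n)\to-z^2/2$ for every $z>0$, which is equivalent to $\MDP(a_n)$. Up to constants, the normal approximation with Cram\'er correction in \cite{ST} is the statement $\CR(c\Delta_n^{1/(2q-1)})$.

\section{Main results}\label{sec:main}

\subsection{Moderate deviation estimates}

Our first theorem makes no assumption on the kernels beyond square integrability.

\begin{theorem}[Cram\'er estimate from one tail bound]\label{thm:main}
For every $q\in\N$ there is a constant $c>0$, depending only on $q$, such that every standardised $F\in\cP_q$ satisfying $\SG(K,R)$ satisfies $\CR(cR/K^3)$.
\end{theorem}

The dependence on $R$ is optimal. If $N$ is Poisson distributed with mean $n$, then $F=(N-n)/\sqrt n$ has $\BE e^{\pm\sqrt nF}\le e^n$ and therefore satisfies $\SG(K,\sqrt n)$ with an absolute constant $K$. It has an atom of order $n^{-1/2}$ at zero, and $\BP(F\le-z)=0$ for $z>\sqrt n$.

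The tail condition is also necessary, in the following sense. Here and below, the underlying Poisson process may change with $n$.

\begin{theorem}[Characterisation of the MDP]\label{thm:iff}
Let $F_n\in\cP_q$, $n\in\N$, be standardised and let $a_n\to\infty$. Assume that $\log\BE|F_n|^\alpha=O(a_n^2)$ for some $\alpha>2$, which holds in particular if $\sup_n\BE F_n^4<\infty$. Then the following are equivalent.
\begin{itemize}
\item[(i)] $(F_n)$ satisfies $\MDP(a_n)$.
\item[(ii)] There is a $\beta>0$ such that, for arbitrarily large $y$,
$$
\limsup_{n\to\infty}a_n^{-2}\log\BP(|F_n|>ya_n)\le-\beta y^2.
$$
\item[(iii)] There are $K\ge1$ and $(R_n)$ with $a_n=o(R_n)$ such that $F_n$ satisfies $\SG(K,R_n)$ for all large $n$.
\item[(iv)] There is a sequence $(R_n)$ with $a_n=o(R_n)$ such that $F_n$ satisfies $\CR(R_n)$ for all large $n$.
\end{itemize}
\end{theorem}

\begin{remark}
The integrability assumption is used only for (ii)$\Rightarrow$(iii), and it cannot be dropped. Let $F_n$ be $2^{-1/2}$ times the sum of two independent standardised Poisson variables with parameters $n$ and $e^{-n}$, and let $a_n=n^{1/4}$. Then (ii) holds, but the rate function is $z^2$.
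\end{remark}

The method of \cite{ST} needs bounds on integrals of all orders. In view of Theorem \ref{thm:main}, finitely many norms suffice.

\begin{corollary}\label{cor:norms}
Let the $\sigma$-field on $\BX$ be countably generated and let $F=\sum_{k=1}^qI_k(f_k)$ be standardised. Then $F$ satisfies $\CR(cR)$ with
$$
R:=\min\big\{\|f_k\|_{j,\cJ}^{-1/(2j+|\cJ|-1)}:\ 1\le k\le q,\ 2j+|\cJ|\ge2\big\}.
$$
\end{corollary}

We now return to conditions on partitions. We include a parameter $\lambda>0$, which in applications is the typical number of points interacting with a given one. For an admissible partition $\sigma$ with $m$ rows put
$$
w_\lambda(\sigma):=\begin{cases}\lambda^{|\sigma|-(q-1)m-1},&\lambda\ge1,\\ \lambda^{(|\sigma|-q)_+},&\lambda<1,\end{cases}\qquad\text{and let}\qquad\Lambda:=\max\{1,\lambda\}.
$$

\begin{theorem}[Sharp range for multiple integrals and U-statistics]\label{thm:diagram}
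Let $Y$ be as in \eqref{eq:Y} with $\Var Y>0$, and assume that the integrals in \eqref{eq:cum} converge absolutely. Let $\Delta,\lambda>0$ be such that
\begin{equation}\label{eq:diagram}
(\Var Y)^{-m/2}\Big|\int(\otimes_{\ell=1}^mf^{(i_\ell)})_\sigma\dd\mu^{|\sigma|}\Big|\le\Delta^{2-m}w_\lambda(\sigma)
\end{equation}
for all $m\ge3$, all $i_1,\dots,i_m$ and all admissible $\sigma$. Then $F:=(Y-\BE Y)/\sqrt{\Var Y}$ satisfies $\CR(cR)$ with
\begin{equation}\label{eq:R}
R:=\min\{\Delta,R_0\},\qquad R_0:=\big(\Delta\,\Lambda^{q-1}\log^q(e+\Delta^2/\lambda)\big)^{1/(2q-1)}.
\end{equation}
If $\lambda=1$ and $q\ge2$, then moreover
\begin{equation}\label{eq:CI}
\BP(|F|\ge z)\le2\exp\big(-c\min\{z^2,(z\Delta)^{1/q}\log(e+z\Delta)\}\big),\qquad z\ge0.
\end{equation}
The constant $c$ depends only on $q$ and $k$.
\end{theorem}

For $\lambda=1$, condition \eqref{eq:diagram} is the assumption of \cite[Theorems 3.1 and 3.2]{ST}. For $q\ge2$ all three conclusions of these theorems thus gain a logarithmic factor. In particular, $\MDP(a_n)$ holds whenever $a_n\to\infty$ and
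\begin{equation}\label{eq:range}
a_n=o\big((\Delta_n\log^q\Delta_n)^{1/(2q-1)}\big),\qquad\Delta_n\to\infty.
\end{equation}
This range is exact. The sums of Poisson-Charlier polynomials in \cite[Theorem 3.5]{ST} have $\Delta_n=\sqrt n$, and by part b) of that theorem the MDP fails when $a_n$ is any positive multiple of the expression in \eqref{eq:range}. For U-statistics, optimality was only presumed in \cite{ST}. It follows from Corollary \ref{cor:RGG} below with $t_nr_n^d=1$.

\begin{remark}
For U-statistics, the logarithm in \eqref{eq:CI} was found in \cite{BG} under a closely related assumption. In contrast to Theorems \ref{thm:main} and \ref{thm:iff}, Theorem \ref{thm:diagram} is also accessible to cumulant methods: once the bound \eqref{eq:cumfinal} below is known, one may conclude with the finite-order lemma of Rudzkis, Saulis and Statulevi\v cius, see \cite[Theorem 2.2]{DJS}. Under \eqref{eq:diagram} we claim optimality only for the range, and not for the error term as a function of $\Delta$.
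\end{remark}

\subsection{A self-improvement inequality}

For an integrable random variable $X$ and $p\ge1$ put
$$
[X]_p:=\inf\{t>0:\ \BE(|X|-t)_+\le te^{-p}\}.
$$
This is the Luxemburg norm of the convex function $x\mapsto e^p(|x|-1)_+$, and it measures the size of $X$ outside an event of probability about $e^{-p}$. It is non-decreasing in $p$ and satisfies
\begin{equation}\label{eq:normbounds}
[X]_p\le\|X\|_\infty\qquad\text{and}\qquad[X]_p\le e^p\,\BE|X|.
\end{equation}
For a Gaussian variable $[X]_p$ grows like $\sqrt p$. The next result, which drives the proof of Theorem \ref{thm:main}, says that it cannot grow more slowly on a finite sum of chaoses.

\begin{theorem}[Self-improvement]\label{thm:SI}
Let $G$ belong to the closure of $\cP_q$ in $L^1(\BP)$. Then
$$
[G-\BE G]_p\le C\sqrt{p/P}\;[G]_P\qquad\text{for all }1\le p\le P.
$$
\end{theorem}

\section{Applications}\label{sec:appl}

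\subsection{U-statistics with fixed kernel}

\begin{corollary}\label{cor:fixed}
Let $\nu$ be a probability measure on $\BX$ and let $f:\BX^q\to\R$ be bounded, measurable and symmetric with $\int(\int f\dd\nu^{q-1})^2\dd\nu>0$. If $\mu=t\nu$ with $t\ge1$, the standardisation of $S(f)$ satisfies $\CR(c\sqrt t)$, where $c$ depends only on $q$, $f$ and $\nu$.
\end{corollary}

Hence the MDP holds for $a_n=o(t_n^{1/2})$, the range familiar from independent summands, whereas \cite[Corollary 4.1]{ST} requires $a_n=o(t_n^{1/(4q-2)})$. This covers the intersection processes of $k$-geodesics treated there. For $f\ge0$ the range cannot be enlarged, since the standardised statistic is bounded below by $-C\sqrt t$.

\subsection{Subgraph counts in random geometric graphs}

Fix a compact convex set $W\subset\R^d$ with interior points and a connected graph $H$ with $q\ge2$ vertices. For $t_n\ge1$ and $r_n\in(0,1]$, take a homogeneous Poisson process of intensity $t_n$ in $W$ and join points at distance at most $r_n$. Let $S_n$ be the number of subgraphs, not necessarily induced, that are isomorphic to $H$. Put $s_n^2:=\Var S_n$ and $\lambda_n:=t_nr_n^d$. In this subsection constants depend on $W$ and $H$, and
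\begin{equation}\label{eq:varRGG}
s_n^2\asymp t_n\lambda_n^{q-1}\max\{1,\lambda_n\}^{q-1}.
\end{equation}

\begin{corollary}\label{cor:RGG}
The random variable $F_n:=(S_n-\BE S_n)/s_n$ satisfies $\CR(cR_n)$ with
$$
R_n:=\min\Big\{s_n,\ \big(s_n\log^q(e/r_n)\big)^{1/(2q-1)}\Big\}.
$$
For $a_n\to\infty$, the sequence $(F_n)$ satisfies $\MDP(a_n)$ if and only if $a_n=o(R_n)$.
\end{corollary}

For example, if $t_n\to\infty$ and $\lambda_n=t_n^\gamma$ with $0\le\gamma<1$, the threshold is of order
$$
t_n^{(1+2\gamma(q-1))/(4q-2)}(\log t_n)^{q/(2q-1)},
$$
while \cite[Corollary 4.2]{ST} reaches $t_n^{1/(4q-2)}$ for every $\gamma$. The second term in $R_n$ comes from a single clique, the mechanism known from large deviations of the edge count \cite{CH}. It is absent for counts of isolated components in the sparse regime, for which Sakihara and Tsunoda \cite{SaTs} prove an MDP on all scales below the standard deviation.

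\subsection{Multiple integrals on the Wiener space}

Gaussian integrals are limits of Poisson integrals, so that Theorem \ref{thm:main} carries over to them.

\begin{corollary}\label{cor:Wiener}
Let $q\ge2$, let $F_n=I_q^W(f_n)$ be standardised and put
$$
R_n:=\min_{|\cJ|\ge2}\|f_n\|_{0,\cJ}^{-1/(|\cJ|-1)}.
$$
Then $F_n$ satisfies $\CR(cR_n)$. For $a_n\to\infty$, the sequence $(F_n)$ satisfies $\MDP(a_n)$ if and only if $a_n=o(R_n)$. Moreover, $R_n\ge c\cum_4(F_n)^{-1/(4q-4)}$, and this order is attained.
\end{corollary}

This settles the question of the range of scales, which was left open in \cite{STWiener} and recalled in \cite{ST}. For $q\ge3$ the exponent $1/(4q-4)$ exceeds the one in \cite{STWiener}. Fang and Koike \cite{FK} bound the relative error for $z\le\cum_4(F_n)^{-1/(4q)}$, and their bound can be smaller than ours in that zone. Their Wasserstein estimates can also be used to derive the MDP for $a_n=o(\cum_4(F_n)^{-1/(4q-4)})$. What Corollary \ref{cor:Wiener} adds is the exact range for each individual sequence, with a Cram\'er estimate on all of it.

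\section{Proofs: Self-improvement}\label{sec:proofSI}

We write $X\prec Y$ if $\BE\varphi(X)\le\BE\varphi(Y)$ for all even convex $\varphi:\R\to[0,\infty)$. Any conditional expectation $X$ of $Y$ satisfies $X\prec Y$. If $X_i\prec Y$ for all $i$, then $\sum_ic_iX_i\prec(\sum_i|c_i|)Y$. Finally, $X\prec Y$ implies $[X]_p\le[Y]_p$.

Let $\eta'$ and $\eta''$ be independent copies of $\eta$, with first-order integrals $I_1'$ and $I_1''$. For $g\in L^2(\mu)$ put $X(g):=I_1'(g)-I_1''(g)$. This variable is symmetric, has variance $2\int g^2\dd\mu$ and has the characteristic function $\theta\mapsto\exp(-2\int(1-\cos\theta g)\dd\mu)$. For $G\in\cP_q$ we define, conditionally on $\eta$,
$$
G^\sharp:=X(DG).
$$

\begin{lemma}\label{lem:dec}
For $G$ as in \eqref{eq:chaos} and $0\le k\le q$,
$$
I_k(g_k)\prec CG,\qquad G^\sharp\prec CG\qquad\text{and}\qquad G-\BE G\prec CG^\sharp.
$$
\end{lemma}

\begin{proof}
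Let $\zeta$ be a Poisson process on $\BX\times[0,4)$ whose intensity is the product of $\mu$ and Lebesgue measure. Denote its multiple integrals by $J_k$ and put $\zeta_B:=\zeta(\cdot\times B)$. Let $B_1,\dots,B_n$ be disjoint intervals and let $\pi$ be the orthogonal projection in $L^2([0,4))$ onto the span $V$ of their indicators. For $g\in L^2(\mu^k)$ and $u_1,\dots,u_k\in L^2([0,4))$ we have
\begin{equation}\label{eq:proj}
\BE\big[J_k(g\otimes u_1\otimes\dots\otimes u_k)\,\big|\,\zeta_{B_1},\dots,\zeta_{B_n}\big]=J_k(g\otimes\pi u_1\otimes\dots\otimes\pi u_k).
\end{equation}
Indeed, the $\zeta_{B_i}$ form a Poisson process on $\BX\times\{1,\dots,n\}$, whose multiple integrals are the $J_k(f)$ with $f\in L^2(\mu^k)\otimes V^{\otimes k}$. By the chaos expansion these span its square-integrable functionals, and the conditional expectation is the orthogonal projection onto this span.

Put $A_i:=[i-1,i)$ and realise $(\eta,\eta',\eta'')$ as $(\zeta_{A_1},\zeta_{A_2},\zeta_{A_3})$. Define
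$$
G[u]:=g_0+\sum_{k=1}^qJ_k(g_k\otimes u^{\otimes k}),\qquad G(s):=G[s_1\one_{A_1}+s_2\one_{A_2}+s_3\one_{A_3}],\quad s\in\R^3.
$$
For $s\in[0,1/3]^3$ choose a Borel set $B\subset[0,4)$ of measure one that meets $A_i$ in measure $s_i$ for $i=1,2,3$. Then $G[\one_B]$ has the law of $G$, and $G(s)=\BE[G[\one_B]\,|\,\eta,\eta',\eta'']$ by \eqref{eq:proj}. Hence $G(s)\prec G$.

The map $s\mapsto G(s)$ is a random polynomial of degree at most $q$. Every linear functional on the space of such polynomials is a finite linear combination of evaluations at points of $[0,1/3]^3$. Now $I_k(g_k)$ is the coefficient of $s_1^k$, and
\begin{equation}\label{eq:sharp}
G^\sharp=\sum_{k=1}^qkJ_k\big(g_k\otimes(\one_{A_2}-\one_{A_3})\otimes\one_{A_1}^{\otimes(k-1)}\big)=(\partial_2-\partial_3)G(1,0,0).
\end{equation}
The first equality follows from the pathwise definition of the integrals for integrable kernels, and from the isometry in general. This proves the first two assertions.

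For the third, condition \eqref{eq:sharp} on $\zeta_{[0,2)}$, and then condition the result on $\eta$. By \eqref{eq:proj} this gives
$$
\widetilde G:=\sum_{k=1}^qk2^{-k}I_k(g_k)\prec G^\sharp.
$$
The first assertion, applied to $\widetilde G$, yields $I_k(g_k)\prec C\widetilde G$ for $k\ge1$. It remains to sum over $k$.
\end{proof}

The next lemma recovers information on $g$ from one tail probability of $X(g)$.

\begin{lemma}\label{lem:levy}
Let $g\in L^2(\mu)$, $t>0$ and $P\ge4$ be such that $X:=X(g)$ satisfies $\BP(|X|>t)\le e^{-P}$. Then, for $\alpha\in\{1,2\}$,
$$
\int_{\{|g|\le2t\}}\Big(\cosh\frac{Pg}{8t}-1\Big)\dd\mu\le P\qquad\text{and}\qquad\int_{\{|g|>2t\}}|g|^\alpha\dd\mu\le4\,\BE(|X|-t)_+^\alpha.
$$
\end{lemma}

\begin{proof}
Put $n(y):=\mu(|g|>y)$. For $j\in\N$ let $X_j$ be defined like $X$, with $\mu/j$ in place of $\mu$. Since $X$ is distributed as a sum of $j$ independent copies of $X_j$, we have $\BP(X_j>t/j)^j\le e^{-P}$, and so
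\begin{equation}\label{eq:Xj}
\BP(|X_j|>t/j)\le2e^{-P/j}.
\end{equation}
The variable $X_j$ is the sum of a Poisson number, with mean $2n(t/j)/j$, of independent symmetric jumps of modulus larger than $t/j$, and an independent remainder. If there is at least one such jump, then $|X_j|>t/j$ for at least one of the two signs of the first jump. Thus $1-e^{-2n(t/j)/j}\le4e^{-P/j}$. As $-\log(1-y)\le2y$ on $[0,1/2]$,
\begin{equation}\label{eq:n}
n(t/j)\le4je^{-P/j},\qquad1\le j\le P/4.
\end{equation}

Let $J$ be the power of two with $P/8<J\le P/4$. By \eqref{eq:Xj},
$$
\exp\Big(-\frac2J\int\Big(1-\cos\frac{Jg}t\Big)\dd\mu\Big)=\BE\cos\frac{JX_J}t\ge(1-2e^{-4})\cos1-2e^{-4}>e^{-1}.
$$
Since $\cosh y-1\le2(1-\cos y)$ for $|y|\le1$, the integral of $\cosh(Jg/t)-1$ over $\{|g|\le t/J\}$ is at most $J$. For $j=1,2,4,\dots,J$, its integral over $\{t/j<|g|\le2t/j\}$ is at most $e^{2J/j}\cdot4je^{-4J/j}\le j$ by \eqref{eq:n}. The total is at most $3J\le P$, which proves the first bound.

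For the second, apply Jensen's inequality to remove the jumps of modulus at most $2t$, and keep only the event that exactly one jump remains. This gives
$$
\BE(|X|-t)_+^\alpha\ge2e^{-2n(2t)}\int_{\{|g|>2t\}}(|g|-t)^\alpha\dd\mu\ge\frac14\int_{\{|g|>2t\}}|g|^\alpha\dd\mu,
$$
because $2n(2t)\le8e^{-4}<\log2$ by \eqref{eq:n}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:SI}]
By \eqref{eq:normbounds} both sides are continuous in $L^1(\BP)$, so let $G\in\cP_q$. If $p\ge P/8$, it is enough to note that $[G-\BE G]_p\le2[G]_P$. Let $p<P/8$, so that $P>8$. By Lemma \ref{lem:dec} and scaling it suffices to show that $\BE(|G^\sharp|-1)_+\le e^{-P}$ implies $[G^\sharp]_p\le C\sqrt{p/P}$.

The event $A:=\{\BE[(|G^\sharp|-1)_+\,|\,\eta]\le e^{-P/2}\}$ satisfies $\BP(A^c)\le e^{-P/2}$. On $A$ we have $\BP(|G^\sharp|>2\,|\,\eta)\le e^{-P/2}$, so that Lemma \ref{lem:levy} applies conditionally with parameters $2$ and $P/2$. For $g:=\one_A\one\{|DG|\le4\}DG$ and $X:=X(g)$ it gives $\int(\cosh(Pg/32)-1)\dd\mu\le P/2$ and
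$$
\BE|G^\sharp-X|\le\BE\big[|G^\sharp|\one_{A^c}\big]+2\,\BE\Big[\one_A\int_{\{|DG|>4\}}|DG|\dd\mu\Big]\le e^{-P/2}+e^{-P}+8e^{-P}.
$$
By \eqref{eq:normbounds}, $[G^\sharp-X]_p\le10e^{-3P/8}\le C/\sqrt P$.

Put $\theta:=\sqrt{pP}/32$. Since $\cosh(uy)-1\le u^2(\cosh y-1)$ for $0\le u\le1$,
$$
\BE e^{\pm\theta X}=\BE\exp\Big(2\int(\cosh\theta g-1)\dd\mu\Big)\le e^p.
$$
For $t:=3p/\theta$ it follows that $\BE(|X|-t)_+\le2\theta^{-1}e^{p-\theta t}\le te^{-p}$. Hence $[X]_p\le t=96\sqrt{p/P}$, and the triangle inequality completes the proof.
\end{proof}

\section{Proofs: Moderate deviation estimates}\label{sec:proofMD}

Two lemmas prepare the proof of Theorem \ref{thm:main}. The first concerns the quantities in \eqref{eq:ab}. We write $\|\cdot\|$ for the norm of $L^2(\BP\otimes\mu)$.

\begin{lemma}\label{lem:gamma}
Let $F\in\cP_q$ be standardised and satisfy $\SG(K,R)$ with $R\ge\max\{K,3\}$. There are functions $\bar a,\bar b$ of $(\eta,x)$ with $|\bar a|\le|a|$ and $|\bar b|\le|b|$ such that, with $\theta=cR/K$,
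\begin{gather}
\int(\cosh\theta\bar a+\cosh\theta\bar b-2)\dd\mu\le R^2\quad\text{almost surely},\label{eq:g1}\\
\|a-\bar a\|+\|b-\bar b\|\le Ce^{-R^2/6},\label{eq:g2}\\
[\Gamma-1]_p\le CK^2\sqrt p/R,\qquad1\le p\le R^2/6.\label{eq:g3}
\end{gather}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:dec} we have $U\prec CF$, and hence $F^\sharp\prec C_1F$ and $U^\sharp\prec C_1F$ for some $C_1=C_1(q)$. Put $P:=R^2$, $t:=C_1KR$ and
$$
Y:=(|F^\sharp|/t-1)_+^2+(|U^\sharp|/t-1)_+^2.
$$
Then $\BE Y\le2e^{-P}$ by $\SG(K,R)$, so that $A:=\{\BE[Y\,|\,\eta]\le e^{-P/2}\}$ has $\BP(A^c)\le2e^{-P/2}$. On $A$, Lemma \ref{lem:levy} applies conditionally to $F^\sharp$ and $U^\sharp$ with parameters $2t$ and $P/2$. Its first bound gives \eqref{eq:g1} for
$$
\bar a:=\one_A\one\{|a|\le4t\}a,\qquad\bar b:=\one_A\one\{|b|\le4t\}b,\qquad\theta:=\frac P{32t}.
$$
On $A^c$ we use $2\int a^2\dd\mu=\BE[(F^\sharp)^2\,|\,\eta]$ and $(F^\sharp)^2\le2t^2(1+Y)$, and on $A$ the second bound of Lemma \ref{lem:levy}. Since $t\le C_1P$,
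$$
\|a-\bar a\|^2\le t^2\,\BE[(1+Y)\one_{A^c}]+4t^2\,\BE Y\le Ct^2e^{-P/2}\le Ce^{-P/3}.
$$
The same holds for $b$, which proves \eqref{eq:g2}.

Let $\bar\Gamma:=\int\bar a\bar b\dd\mu$. By \eqref{eq:g1}, \eqref{eq:g2} and the Cauchy-Schwarz inequality,
\begin{equation}\label{eq:gbar}
|\bar\Gamma|\le P/\theta^2\le CK^2\qquad\text{and}\qquad\BE|\Gamma-\bar\Gamma|\le Ce^{-P/6}.
\end{equation}
Hence $[\Gamma]_{P/6}\le CK^2$ by \eqref{eq:normbounds}. Theorem \ref{thm:SI} now gives \eqref{eq:g3}, provided that $\Gamma$ lies in the $L^1$-closure of $\cP_{2q}$.

To see this, suppose first that each kernel $f_k$ of $F$ is bounded and vanishes outside $B^k$, where $\mu(B)<\infty$. A product of U-statistics of orders $i$ and $j$ is a sum of U-statistics of order at most $i+j$. So $\Gamma$ is a constant plus a sum of U-statistics of order at most $2q-2$ with bounded kernels supported by powers of $B$, and $\Gamma\in\cP_{2q}$. In general, approximate the $f_k$ in $L^2(\mu^k)$ by such kernels. Then $a$ and $b$ are approximated in $L^2(\BP\otimes\mu)$, and $\Gamma$ in $L^1(\BP)$.
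\end{proof}

The standard normal density $\rho$ satisfies $\int_w^\infty y\rho(y)\dd y=\rho(w)$. The second lemma is a stability result for this equation.

\begin{lemma}\label{lem:ode}
Let $V$ be a centred random variable with $\BE V^2\le2$ and continuous density $\rho$. Put $T(w):=\BP(V>w)$ and $M(w):=\BE[V\one\{V>w\}]$. Let $B\ge1$ and $h\in(0,1]$, and suppose that
$$
M=\rho+r'+\varepsilon,\qquad|r|\le h\rho,\qquad|r'|\le\rho/4
$$
for a continuously differentiable function $r$. Suppose also that, for every $p\in[1,h^{-2}]$, the function $\omega_p:=(|\varepsilon|-Bh\sqrt p\,\rho)_+$ satisfies
$$
\omega_p(y)\le Be^{-p}\qquad\text{and}\qquad\int_y^{y+1}\omega_p(w)\dd w\le Bhe^{-p},\qquad y\in\R.
$$
Then there are $c,C>0$, depending only on $B$, such that for $h\le c$ and $0\le z\le c/h$,
$$
\Big|\log\frac{T(z)}{1-\Phi(z)}\Big|\le Ch(1+z^3)\qquad\text{and}\qquad\rho(z)\le C(1+z)T(z).
$$
\end{lemma}

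\begin{proof}
All constants in this proof depend only on $B$. Put $Z:=1/(16Bh)$ and $\tau:=Be^{-4Z^2}$, and let $h$ be so small that $Z\ge4$ and $8\tau<e^{-Z^2}/16$. Note that $M'(w)=-w\rho(w)$.

\emph{Step 1: rough bounds.} The choice $p=4Z^2$ gives $|M-\rho|\le\frac38\rho+\tau$. Thus $M/2\le\rho\le2M$ wherever $M\ge8\tau$. Chebyshev's inequality shows that $\sup\rho\ge1/8$. As $M$ is maximal at zero, $M(0)\ge5/64-\tau\ge1/16$, and also $M(0)=\BE|V|/2\le1$. For $w\ge0$ and as long as $M\ge8\tau$, we have $-M'(w)\le2wM(w)$ and hence $M(w)\ge e^{-w^2}/16$. By continuity, $M$ cannot reach the level $8\tau$ on $[0,Z]$. Consequently, for $0\le z\le w\le Z$,
\begin{equation}\label{eq:rough}
\frac12\le\frac{\rho(w)}{M(w)}\le2,\qquad M(w)\ge\frac{e^{-w^2}}{16},\qquad e^{-(w^2-z^2)}\le\frac{M(w)}{M(z)}\le e^{-(w^2-z^2)/4}.
\end{equation}

\emph{Step 2: the function $M$.} For $y\in[0,Z]$, the choice $p=(y+1)^2$ and \eqref{eq:rough} yield
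\begin{equation}\label{eq:local}
\int_y^{\min\{y+1,Z\}}\frac{|\varepsilon|}M\dd w\le2Bh(y+1)+16Bh\le Ch(y+1).
\end{equation}
We integrate $(\log M)'=-w+w(r'+\varepsilon)/M$ over $[0,z]$ and treat the term with $r'$ by parts:
$$
\log\frac{M(z)}{M(0)}+\frac{z^2}2=\frac{zr(z)}{M(z)}-\int_0^z\frac rM\Big(1+w^2\frac\rho M\Big)\dd w+\int_0^z\frac{w\varepsilon}M\dd w.
$$
Since $|r|\le2hM$ on $[0,Z]$, the bounds \eqref{eq:rough} and \eqref{eq:local} give
\begin{equation}\label{eq:M}
\Big|\log\frac{M(z)}{M(0)}+\frac{z^2}2\Big|\le Ch(1+z^3),\qquad0\le z\le Z.
\end{equation}

\emph{Step 3: the tail.} Let $0\le z\le Z/2$. We have $T(z)=\int_z^Z\rho\dd w+T(Z)$ and $T(Z)\le M(Z)/Z\le M(z)/Z$. With \eqref{eq:rough} this shows that $T(z)\asymp M(z)/(1+z)$, which proves the bound for $\rho$. Since $1-\Phi(z)\asymp e^{-z^2/2}/(1+z)$, we also obtain from \eqref{eq:M} that
\begin{equation}\label{eq:crude}
\Big|\log\frac{T(z)}{1-\Phi(z)}\Big|\le C+Chz^3.
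\end{equation}
This settles the case $hz^3\ge1$.

Let $hz^3<1$, so that $M(z)\le Ce^{-z^2/2}$. Summing \eqref{eq:local} over $y=z+j\le Z$, $j=0,1,\dots$, and using $M(z+j)\le e^{-j^2/4}M(z)$, we get $\int_z^Z|\varepsilon|\dd w\le Ch(1+z)M(z)$. Inserting $\rho=M-r'-\varepsilon$ and recalling $1/Z\le Ch$, we therefore have
$$
\Big|T(z)-\int_z^ZM\dd w\Big|\le|r(z)|+|r(Z)|+\int_z^Z|\varepsilon|\dd w+T(Z)\le Ch(1+z)e^{-z^2/2}.
$$
For $z\le w\le Z$, the inequality $|x-y|\le\max\{x,y\}|\log(x/y)|$ together with \eqref{eq:rough} and \eqref{eq:M} gives
$$
|M(w)-M(0)e^{-w^2/2}|\le Ch(1+w^3)\,e^{-z^2/2}e^{-(w^2-z^2)/4}.
$$
We integrate this and use $\int_Z^\infty e^{-w^2/2}\dd w\le e^{-z^2/2}/Z$ to find
\begin{equation}\label{eq:fine}
\big|T(z)-\sqrt{2\pi}\,M(0)(1-\Phi(z))\big|\le Ch(1+z^2)e^{-z^2/2}.
\end{equation}
The variable $-V$ satisfies the same assumptions, with $M(-w)$, $-r(-w)$ and $\varepsilon(-w)$. Adding \eqref{eq:fine} at $z=0$ for $V$ and $-V$ shows that $|1-\sqrt{2\pi}M(0)|\le Ch$. Hence $|T(z)/(1-\Phi(z))-1|\le Ch(1+z^3)$. By \eqref{eq:crude} the ratio is bounded away from zero, so that the same estimate holds for its logarithm.
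\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $h:=C_0K^3/R$, where $C_0=C_0(q)\ge5$ is fixed below. We may assume that $h\le1/2$ and that $h$ is smaller than any given constant depending on $q$, since otherwise the assertion is void for small $c$. In particular, Lemma \ref{lem:gamma} applies. Note that $2h^{-2}\le R^2/12$.

Let $\xi$ be independent of $\eta$ with the logistic distribution function $\Psi(y)=1/(1+e^{-y})$. Its variance is $\pi^2/3$, and its density $\psi(y)=\Psi(y)\Psi(-y)$ satisfies
\begin{equation}\label{eq:psi}
|\psi'|\le\psi,\qquad\psi(y+u)\le e^{|u|}\psi(y),\qquad e^{-|y|}/4\le\psi(y)\le e^{-|y|}.
\end{equation}
Write $\Psi_h(y):=\Psi(y/h)$ and $\psi_h:=\Psi_h'$. We verify the assumptions of Lemma \ref{lem:ode} for $V:=F+h\xi$. We have $\BE V^2\le2$, $T(w)=\BE\Psi_h(F-w)$, $\rho(w)=\BE\psi_h(F-w)$ and
\begin{equation}\label{eq:Msplit}
M(w)=\BE[F\Psi_h(F-w)]+h\,\BE\chi\Big(\frac{w-F}h\Big),\qquad\chi(y):=\int_y^\infty u\psi(u)\dd u.
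\end{equation}

We apply \eqref{eq:ibp} to the first term and replace $a,b$ by $\bar a,\bar b$. As $\Psi_h$ has Lipschitz constant at most $1/h$, this costs at most $Ch^{-1}e^{-R^2/6}$ by \eqref{eq:g2}. By Taylor's formula,
$$
\BE\int\big(\Psi_h(F+\bar a-w)-\Psi_h(F-w)\big)\bar b\dd\mu=\BE[\bar\Gamma\psi_h(F-w)]+r'(w),
$$
where
$$
r(w):=-\BE\int\bar a^2\bar b\int_0^1(1-s)\psi_h(F+s\bar a-w)\dd s\dd\mu.
$$
Let $C_0$ be so large that $1/h\le\theta/2$. We use $y^3e^{y/2}\le C(\cosh y-1)$ with $y=\theta\max\{|\bar a|,|\bar b|\}$. By \eqref{eq:g1}, almost surely
$$
\int\bar a^2|\bar b|e^{|\bar a|/h}\dd\mu\le C\theta^{-3}R^2\le C_2K^3/R,
$$
where $C_2$ does not depend on $C_0$. This justifies the differentiation of $r$ under the integral. If $C_0\ge4C_2$, then \eqref{eq:psi} gives $|r|\le h\rho/4$ and $|r'|\le\rho/4$.

Put $\varepsilon:=M-\rho-r'$. By the preceding identities and \eqref{eq:gbar},
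\begin{equation}\label{eq:eps}
|\varepsilon(w)|\le\BE\big[|\Gamma-1|\psi_h(F-w)\big]+h\,\BE\chi\Big(\frac{w-F}h\Big)+Ch^{-1}e^{-R^2/6}.
\end{equation}
Fix $p\in[1,h^{-2}]$ and consider the three terms in turn.
\begin{itemize}
\item By \eqref{eq:g3} we have $[\Gamma-1]_{2p}\le u$ for $u:=Ch\sqrt p$. So $E:=(|\Gamma-1|-u)_+$ has mean at most $ue^{-2p}\le Che^{-p}$, and the first term is at most $u\rho(w)+\BE[E\psi_h(F-w)]$.
\item The function $\chi$ is even, and $0\le\chi(y)\le(1+|y|)e^{-|y|}$. Distinguishing $|y|\le2p$ from $|y|>2p$ gives $\chi\le12p\psi+2e^{-p}$. As $h^2p\le h\sqrt p$, the second term is at most $12h\sqrt p\,\rho(w)+2he^{-p}$.
\item The third term is at most $ChR^2e^{-R^2/12}e^{-p}\le Che^{-p}$.
\end{itemize}
Since $\psi_h$ is a probability density bounded by $1/h$, the assumptions of Lemma \ref{lem:ode} hold with some $B=B(q)$.

It remains to remove the smoothing. Using $\Psi(-|y|)\le2\psi(y)$ and Lemma \ref{lem:ode}, we get for $0\le z\le c/h$ that
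$$
|\BP(F\ge z)-T(z)|\le\BE\Psi(-|F-z|/h)\le2h\rho(z)\le Ch(1+z)T(z).
$$
If $h$ and $c$ are small, then $Ch(1+z)\le1/2$, and so
$$
\Big|\log\frac{\BP(F\ge z)}{1-\Phi(z)}\Big|\le Ch(1+z^3),\qquad0\le z\le c/h.
$$
The same argument applies to $-F$. After decreasing $c$, this is $\CR(cR/K^3)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:iff}]
The implications (iv)$\Rightarrow$(i)$\Rightarrow$(ii) are clear, and (iii)$\Rightarrow$(iv) is Theorem \ref{thm:main}. Assume that (ii) holds along $y_j\to\infty$, and that $\log\BE|F_n|^\alpha\le Da_n^2$ for large $n$. By H\"older's inequality there are $n_1<n_2<\dots$ such that
$$
\BE\big[F_n^2\one\{|F_n|>y_ja_n\}\big]\le\exp\big(Da_n^2-\tfrac12(1-2/\alpha)\beta y_j^2a_n^2\big),\qquad n\ge n_j.
$$
Choose $K\ge1$ with $K^{-2}<\frac12(1-2/\alpha)\beta$. For large $j$ the right-hand side is at most $\exp(-y_j^2a_n^2/K^2)$. So (iii) holds with $R_n:=y_ja_n/K$ for $n_j\le n<n_{j+1}$.
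\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:norms}]
We may assume that $p:=R^2\ge2$. For $g=f_k$, each summand in \eqref{eq:AK} with $2j+|\cJ|\ge2$ is at most $R$. The remaining one is $R\|f_k\|_{L^2(\mu^k)}\le R$. Thus $\|F\|_p\le C\sqrt p$, and we conclude by \eqref{eq:momSG} and Theorem \ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:diagram}]
Here the constants may also depend on $k$. The sum $B_n(x)$ of $x^{|\sigma|}$ over all partitions $\sigma$ of an $n$-element set is the $n$th moment of a Poisson variable with mean $x$. In particular, it increases with $n\ge1$. The inequality $y^n\le(n/(es))^ne^{sy}$ with $s=\log(1+n/x)$ gives the known bound \cite{Ahle}
$$
B_n(x)\le\Big(\frac n{\log(1+n/x)}\Big)^n.
$$
Put $v(x):=(x/\Lambda)^{q-1}\log^{-q}(e+x/\lambda)$ and $u:=\max\{1,v\}$. We claim that, for fixed $i_1,\dots,i_m$,
\begin{equation}\label{eq:count}
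\sum_{\sigma\text{ admissible}}w_\lambda(\sigma)\le(Cm\,u(m))^m.
\end{equation}
If $1\le\lambda\le m$, the sum is at most $\lambda^{-(q-1)m}B_{qm}(\lambda)\le(Cm\,v(m))^m$, because $(1+m/\lambda)^2\ge e+m/\lambda$. If $\lambda>m$, then $w_\lambda\le w_m$, and the case $\lambda=m$ gives the bound $(Cm)^m$. If $\lambda<1$, the partitions with at most $2q$ blocks contribute at most $(2q)^{qm}$. The others satisfy $w_\lambda(\sigma)\le\lambda^{|\sigma|/2}$ and contribute at most $B_{qm}(\sqrt\lambda)\le(Cm\,v(m))^m$, because $(1+m/\sqrt\lambda)^2\ge e+m/\lambda$. This proves \eqref{eq:count}.

Since $m^m\le e^mm!$ and $u(m)^2\le m^{2q}\le C^m$, it follows from \eqref{eq:cum}, \eqref{eq:diagram} and \eqref{eq:count} that
\begin{equation}\label{eq:cumu}
|\cum_m(F)|\le m!\,(Cu(m)/\Delta)^{m-2},\qquad m\ge3.
\end{equation}
If $q=1$, then $u=1$. Let $q\ge2$. For $y\ge1$ we have
\begin{equation}\label{eq:log}
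\log(e+xy)\le(1+\log y)\log(e+x)
\end{equation}
and $(1+\log y)^q\le Cy^{q-1}$, so that $v(x)\le Cv(x')$ whenever $x\le x'$. By \eqref{eq:R}, $(R_0^2/\lambda)^{2q-1}\ge\Delta^2/\lambda$, and therefore
$$
R_0\,v(R_0^2)=\Delta\,\frac{\log^q(e+\Delta^2/\lambda)}{\log^q(e+R_0^2/\lambda)}\le(2q-1)^q\Delta.
$$
For every $q$ we conclude that $u(m)\le C\Delta/R$ for $m\le R^2$. Hence, with some $C_1\ge1$,
\begin{equation}\label{eq:cumfinal}
|\cum_m(F)|\le m!\,(C_1/R)^{m-2},\qquad3\le m\le R^2.
\end{equation}

For even $p$, the number $\BE F^p/p!$ is the coefficient of $\theta^p$ in $\exp(\sum_{m=2}^p\cum_m(F)\theta^m/m!)$. So if $0<\theta\le\sqrt p$ and $|\cum_m(F)|\le m!\,(2\theta)^{2-m}$ for $3\le m\le p$, then
\begin{equation}\label{eq:cumtomom}
\BE F^p\le p!\,\theta^{-p}e^{3\theta^2/2},\qquad\text{whence}\qquad\|F\|_p\le e^{3/2}p/\theta.
\end{equation}
We may assume that $R\ge4C_1$. Let $p$ be the largest even integer not exceeding $(R/(2C_1))^2$, and let $\theta=\sqrt p$. Then $\|F\|_p\le e^{3/2}\sqrt p$ and $\sqrt p\ge cR$. Now \eqref{eq:momSG} and Theorem \ref{thm:main} yield $\CR(cR)$.

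Finally, let $\lambda=1$ and $q\ge2$. Then $u(m)\le Cv(p)$ for $m\le p$, so that by \eqref{eq:cumu} we can use \eqref{eq:cumtomom} with $\theta=\min\{\sqrt p,c\Delta/v(p)\}$. For all even $p\ge2$ this gives
$$
\|F\|_p\le C\sqrt p+\frac C\Delta\Big(\frac p{\log(e+p)}\Big)^q.
$$
Let $x$ be the minimum in \eqref{eq:CI} and let $\delta\in(0,1)$. If $2\le p\le\delta x$, then \eqref{eq:log} shows that $p/\log(e+p)\le C\delta(1+\log(1/\delta))(z\Delta)^{1/q}$. Hence $\|F\|_p\le z/e$ if $\delta$ is a small constant. By Markov's inequality, $\BP(|F|\ge z)\le\min\{1,e^{2-\delta x}\}\le2e^{-\delta x/3}$.
\end{proof}

\section{Proofs: Applications}\label{sec:proofAppl}

\begin{proof}[Proof of Corollary \ref{cor:fixed}]
By \eqref{eq:varU}, $\Var S(f)\ge ct^{2q-1}$. The left-hand side of \eqref{eq:diagram} is thus at most $C^mt^{|\sigma|-m(q-1/2)}=C^mt^{1-m/2}w_t(\sigma)$. So Theorem \ref{thm:diagram} applies with $\lambda=t$ and $\Delta=c\sqrt t$, and $R_0\ge c\sqrt t$.
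\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:RGG}]
We drop the index $n$ and put $L:=\log(e/r)$ and $Q:=(sL^q)^{1/(2q-1)}$. We have $S=S(f)$ for a kernel $0\le f\le1$. It vanishes if its arguments have diameter larger than $qr$, and it is at least $1/q!$ if they are distinct and have diameter at most $r$. Integrating row by row, as in the proof of \cite[Corollary 4.2]{ST}, we get for admissible $\sigma$ that
\begin{equation}\label{eq:RGGint}
\int(\otimes_{\ell=1}^mf)_\sigma\dd\mu^{|\sigma|}\le C^mt\lambda^{|\sigma|-1},\qquad q\le|\sigma|\le(q-1)m+1.
\end{equation}
Likewise $\BE S\le Ct\lambda^{q-1}$. The case $m=2$ gives the upper bound in \eqref{eq:varRGG}. For the lower bound, fix a ball of radius $2\delta\le1$ in $W$. In the terms $j=1$ and $j=q$ of \eqref{eq:varU}, restrict the first point to the concentric ball of radius $\delta$ and all other points to distance at most $\delta r$ from it. These terms are then seen to be at least $ct\lambda^{2q-2}$ and $ct\lambda^{q-1}$.

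By \eqref{eq:varRGG} and \eqref{eq:RGGint}, condition \eqref{eq:diagram} holds with $\Delta=c\sqrt t$ if $\lambda\ge1$, and with $\Delta=cs$ if $\lambda<1$. In both cases $\Delta\Lambda^{q-1}\asymp s$. We may assume that $s\ge1$. If $\lambda\ge1$, then $\Delta^2/\lambda\asymp r^{-d}$. If $\lambda<1$, then $(s^2/\lambda)^q\ge s^2/\lambda^q\asymp r^{-d}$. Thus $\log(e+\Delta^2/\lambda)\ge cL$ and $R_0\ge cQ$. For $\lambda\ge1$ we also have
$$
Q^{2q-1}\le Ct^{q-1/2}r^{d(q-1)}L^q\le Ct^{q-1/2},
$$
that is, $Q\le C\Delta$. Hence $\min\{\Delta,R_0\}\ge c\min\{s,Q\}$ in all cases. Theorem \ref{thm:diagram} gives the Cram\'er estimate, and with it the MDP for $a_n=o(R_n)$.

Conversely, suppose that $\MDP(a_n)$ holds. Since $S\ge0$ and $\BE S\le Cs^2$, we have $F\ge-Cs$. The lower bound of the MDP therefore forces $a=o(s)$, and in particular $s\to\infty$. Assume that $a\ge\epsilon Q$ along a subsequence for some $\epsilon>0$. From now on we work along this subsequence with $a,s\ge1$, and constants may depend on $\epsilon$. Then $\lambda^q\le Cas$. This is trivial for $\lambda<1$. For $\lambda\ge1$ it follows from $as\ge\epsilon s^{2q/(2q-1)}$ and $s^2\ge c\lambda^{2q-1}$.

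Let $B\subset W$ be a ball of radius $\delta r$, put $\lambda':=\mu(B)\asymp\lambda$, and let $S'$ count the copies of $H$ with no vertex in $B$. Then $S'$ is independent of $\eta(B)$, and
$$
S\ge S'+\binom{\eta(B)}q,\qquad\BE S-\BE S'\le C\lambda^q,\qquad\Var S'\le s^2,
$$
the last bound by \eqref{eq:varU}. Let $y$ be large, independently of $n$. By Chebyshev's inequality, $\BP(S'\ge\BE S-yas)\ge1/2$. The integer $N:=\lceil q(2yas)^{1/q}\rceil$ satisfies $\binom Nq\ge2yas$ and $N\ge\lambda'$. Therefore
$$
\BP(F\ge ya)\ge\tfrac12\,\BP(\eta(B)=N)\ge\tfrac12\exp\big(-N\log(eN/\lambda')\big).
$$
Put $x:=ya/Q\ge1$. Since $sQ=Q^{2q}/L^q$, we have $N\le Cx^{1/q}Q^2/L$. From $s^2\le Ct^{2q-1}$ we get $Q^2\le CtL^2$, and so $N/\lambda'\le Cx^{1/q}Lr^{-d}$. As $q\ge2$, it follows that
$$
N\log(eN/\lambda')\le Cx^{1/q}(1+\log x)Q^2\le CxQ^2\le Cya^2.
$$
The upper bound of the MDP now gives $y^2/2\le Cy$ for all large $y$, which is impossible. Hence $a=o(Q)$.
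\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:Wiener}]
We drop the index $n$. For the Cram\'er estimate we may assume that $R\ge2$. By \eqref{eq:Latala} with $p=R^2$ and \eqref{eq:momSG}, $F$ satisfies $\SG(K,R)$ for some $K=K(q)$. For a Poisson process of intensity $t$ on $[0,1]$, the variable $F^{(t)}:=t^{-q/2}I_q(f)$ is standardised and converges in distribution to $F$ as $t\to\infty$. For step kernels vanishing on the diagonal cells this is the central limit theorem, and the general case follows from the isometry. Since the second moments agree, the squares of the $F^{(t)}$, $t\in\N$, are uniformly integrable. Hence $F^{(t)}$ satisfies $\SG(2K,R)$ for large $t$, and so $\CR(cR)$ by Theorem \ref{thm:main}. This passes to the limit because $F$ has a density \cite[Theorem 2.10.1]{NP}.

Suppose now that $a\ge\epsilon R$ along a subsequence, and put $p:=ya^2$ with $y\ge\max\{2,\epsilon^{-2}\}$. Then $\sqrt p\ge R$, and the partition attaining the minimum in the definition of $R$ contributes at least $p/R\ge\epsilon ya$ to the sum in \eqref{eq:Latala}. Also $\|F\|_{2p}\le C\|F\|_p$ by \eqref{eq:Latala}. The Paley-Zygmund inequality for $|F|^p$ gives
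$$
\BP(|F|\ge c\epsilon ya)\ge\BP(|F|\ge\|F\|_p/2)\ge e^{-Cya^2}.
$$
For large $y$ this contradicts $\MDP(a_n)$.

Finally, let $\cJ$ have a block of size $j<q$. Then $\|f\|_{0,\cJ}$ is at most the norm of $f$ as an operator from $L^2([0,1]^j)$ to $L^2([0,1]^{q-j})$. The fourth power of this norm is at most the squared $L^2$-norm of the contraction $f\otimes_jf$, which is at most $C\cum_4(F)$ by \cite[Equation (5.2.6)]{NP}. Since $\|f\|_{0,\cJ}\le1$ and $|\cJ|\le q$, we obtain $R\ge c\cum_4(F)^{-1/(4q-4)}$. To see that this order is attained, take orthonormal functions $e_0,e_1,\dots$ and let $f_n$ be proportional to
$$
n^{-1/4}e_0^{\otimes q}+n^{-1/2}\sum_{i=1}^ne_i^{\otimes q}.
$$
By independence, $\cum_4(F_n)\asymp1/n$, while the partition into singletons shows that $R_n\le Cn^{1/(4q-4)}$.
\end{proof}

\end{document}
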